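\documentclass{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Commutator length in free groups in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one can decide whether a word $w$ in a free group is a product of $g$ commutators, and find these commutators, in time $\OO(|w|)+2^{\OO(g\log g)}$. The best earlier bound was $\OO(|w|^{3g})$. The decision can also be made in space $\OO(\log|w|)+g^{\OO(1)}$, and the method extends to orientable quadratic equations and to compressed words.

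Under the Satisfiability Hypothesis, the exponent $g\log g$ cannot be replaced by $g^{1-\varepsilon}$, even at the price of an arbitrary polynomial in $|w|$.
\end{abstract}
\maketitle

\section{Introduction}
Fix a free group $F$ of finite rank, and write $[u,v]=u^{-1}v^{-1}uv$. The \emph{commutator length} $\|w\|$ of a word $w$ is the least $g$ for which $w$ is a product of $g$ commutators; it is infinite outside $[F,F]$. Its stable version is computable in polynomial time~\cite{calegari}, but deciding whether $\|w\|\le g$ is NP-complete when $F$ is non-abelian and $g$ is part of the input~\cite{heuer}. For fixed $g$, the known algorithms take time polynomial in the word length $|w|$, with a degree that grows with $g$. We show that the degree can be taken to be one.

\subsection{Algorithms}
Wicks~\cite{wicks} described the words that are commutators. Goldstein and Turner~\cite{gt}, Culler~\cite{culler} and Ol'shanskii~\cite{olshanskii} computed commutator length by means of surfaces, and Bardakov~\cite{bardakov} by means of permutations. Bartholdi, Fialkovski and Ivanov~\cite[Theorem~A]{bfi} proved that every non-trivial $w\in[F,F]$ can be written, without cancellation and with letters $a,b$, as
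\begin{equation}\label{eq:bfi}
w=w_1a^{-1}w_2b^{-1}w_3aw_4bw_5\qquad\text{where }\|w_1w_4w_3w_2w_5\|=\|w\|-1.
\end{equation}
By trying all positions of the four letters, they decide $\|w\|\le g$ in time $\OO(|w|^{4g})$, or alternatively in space $\OO(g\log|w|)$. Wang~\cite{wang} recently lowered the time to $\OO(|w|^{3g})$. For $g=1$, that algorithm is linear on average and cubic in the worst case.

We measure worst-case time on a random-access machine with registers of $\OO(\log|w|)$ bits. Implied constants are independent of $w$ and $g$, and $\log g$ is to be read as $\log 2g$.

\begin{mainthm}\label{thm:main}
There is a deterministic algorithm that, given a reduced word $w\in F$ and an integer $g\ge1$, decides whether $\|w\|\le g$ in time
\[\OO(|w|)+2^{\OO(g\log g)}.\]
If $1\le\|w\|\le g$, then within the same time it finds $\|w\|$, a factorization~\eqref{eq:bfi}, and an expression of $w$ as a product of $\|w\|$ commutators. Their entries are given as products of $\OO(g)$ subwords of $w^{\pm1}$, each specified by its endpoints.
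\end{mainthm}

In particular, the problem stays polynomial for $g=\OO(\log|w|/\log\log|w|)$. The same search, combined with a theorem of Cook and Mertz~\cite{cm}, separates $g$ from $|w|$ in the space bound as well.

\begin{maincor}\label{cor:space}
Whether $\|w\|\le g$ can be decided in space $\OO(\log|w|)+g^{\OO(1)}$.
\end{maincor}

The search applies more generally to the orientable quadratic equation
\begin{equation}\label{eq:quadratic}
[x_1,y_1]\cdots[x_g,y_g]=z_1^{-1}c_1z_1\cdots z_\ell^{-1}c_\ell z_\ell
\end{equation}
with coefficients $c_i\in F$. Its solvability is NP-complete~\cite{klmt}. For fixed $g$ and $\ell$ it was known to be decidable in polynomial time, again of growing degree~\cite{olshanskii,gk}.

\begin{maincor}\label{cor:quadratic}
Put $k=g+\ell$. Solvability of~\eqref{eq:quadratic} can be decided in time $\OO(n)+2^{\OO(k\log k)}$ if the coefficients have total length $n$, and in time $2^{\OO(k\log k)}s^{\OO(1)}$ if they are given by straight-line programs of total size $s$.
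\end{maincor}

The main step is Proposition~\ref{prop:list}. Without knowing any solution, it singles out $\OO(g^4)$ pairs of letters of $w$, one of which is glued together in some surface of least genus bounded by $w$. The strategy of locating long matching blocks first, and treating periodic blocks separately, comes from the work of Bulteau and Komusiewicz~\cite{bk}. They decide in time $k^{\OO(k^2)}n^{\OO(1)}$ whether two strings of length $n$ can be divided into the same $k$ blocks. Our choice of scale allows us to fix a pair of letters at once even in the periodic case, and free cancellation then leads to a smaller problem of the same kind.

\subsection{The dependence on $g$}
The \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{sh} states that for no $\varepsilon>0$ can satisfiability of CNF formulas of length $s$ be decided in time $\OO(2^{s^{1-\varepsilon}})$. It is unaffected by the recent refutations of the Exponential Time Hypothesis; see~\cite{mit}.

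\begin{mainthm}\label{thm:hard}
Suppose that, in the free group of rank $2$, one can decide $\|w\|\le g$ in time $2^{\OO(h(g))}|w|^{\OO(1)}$.
\begin{enumerate}
\item If $h(g)=g^{1-\varepsilon}$ with $\varepsilon>0$, then the Satisfiability Hypothesis is false.
\item If $h(g)=g(\log g)^\delta$ with $0\le\delta<1$, then $t$ steps of a nondeterministic multitape Turing machine can be simulated deterministically in time $2^{\OO(t/(\log t)^{1-\delta})}$.
\end{enumerate}
\end{mainthm}

Thus Theorem~\ref{thm:main} is optimal in $|w|$ and, under that hypothesis, has the optimal power of $g$ in the exponent. We do not determine whether the factor $\log g$ is necessary. However, any $\delta<1/2$, and in particular a bound $2^{\OO(g)}$, would improve on the simulation in time $2^{\OO(t/\sqrt{\log t})}$ due to Strassle and Subercaseaux~\cite{ss}.

\section{A linear-time algorithm}
A \emph{chain} $c$ is a finite family of cyclic words, called its \emph{circles}, which may be unreduced or empty. We write $|c|$ for their total length and $\ell(c)$ for their number. The chain is \emph{reduced} if all its circles are non-empty and cyclically reduced. A \emph{position} is an occurrence of a letter, and $\sigma$ is the permutation sending each position to the next one on its circle. A \emph{corner} is the gap between two consecutive positions; by convention, an empty circle has one corner. Permutations act on the left.

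\subsection{Pairings}
A \emph{pairing} of $c$ is an involution $\pi$ of its positions that exchanges mutually inverse letters. We also view it as a set of pairs. Identify, for every $i$, the corner before $i$ with the corner after $\pi i$, and call the resulting classes \emph{vertices}. If $i$ stands for the corner before it, then the vertices are the orbits of $\sigma\pi$ together with the empty circles. Let $v(\pi)$ be their number. Let $\kappa(\pi)$ be the number of components of the graph whose nodes are the circles and whose edges are the pairs. Put
\[e(\pi)=\frac{|c|}2-v(\pi),\qquad\gamma(\pi)=\kappa(\pi)+\frac{e(\pi)-\ell(c)}2,\qquad e(c)=\min_\pi e(\pi).\]
The pairing defines an oriented surface bounded by $c$, with a disc for each vertex and a band for each pair. Its Euler characteristic is $-e(\pi)$, and $\gamma(\pi)$ is the sum of the genera of its components.

\begin{thm}[\cite{culler,olshanskii}; see~\cite{bardakov} for this form when $\ell=1$]\label{thm:culler}
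Equation~\eqref{eq:quadratic} has a solution if and only if the chain $(c_1,\dots,c_\ell)$ has a pairing $\pi$ with $\gamma(\pi)\le g$. In particular, $e(w)=2\|w\|-1$ for $w\in[F,F]$.
\end{thm}

To \emph{cut} a chain along two positions with letters $a$ and $a^{-1}$ means the following. If they lie on one circle $aua^{-1}u'$, replace it by the two circles $u$ and $u'$. If they lie on two circles $au$ and $a^{-1}u'$, replace these by $uu'$. We write $c/\rho$ for the result of cutting successively along a set $\rho$ of disjoint pairs. Pairings of $c$ that contain $\rho$ correspond, by restriction, to pairings of $c/\rho$.

\begin{lem}\label{lem:cut}
Cutting along a pair of $\pi$ preserves the vertices of $\pi$, and so lowers $e(\pi)$ by $1$.
\end{lem}
\begin{proof}
The corners of the cut chain arise from those of $c$ by making exactly the two identifications that this pair prescribes.
\end{proof}

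\begin{lem}\label{lem:cancel}
Let $\pi\supseteq\rho$ be a pairing of $c$, and let $i,j$ be consecutive positions of $c/\rho$ carrying inverse letters. Then $c$ has a pairing $\pi'$ containing $\rho$ and $\{i,j\}$, with $e(\pi')\le e(\pi)$ and $\gamma(\pi')\le\gamma(\pi)$.
\end{lem}
\begin{proof}
Assume $\pi i\ne j$, and let $\pi'=\pi\cdot(j,\pi i)(i,\pi j)$. It pairs $i$ with $j$, and $\pi i$ with $\pi j$. By Lemma~\ref{lem:cut} we may count vertices in $c/\rho$, where $j=\sigma i$. The four positions lie in one component for $\pi$. For $\pi'$ this component falls into at most two, containing $i,j$ and $\pi i,\pi j$ respectively.

Since $\sigma\pi$ sends $\pi i$ to $j$, multiplying it by the first transposition splits an orbit. If the second transposition also splits an orbit, then $e$ drops by $2$ and $\kappa$ grows by at most $1$. Otherwise it merges two orbits and $e$ is unchanged. In that case $i$ and $\pi j$ start at the same vertex of $\pi'$, so $\kappa$ is unchanged too.
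\end{proof}

Cancelling two consecutive letters is the same as cutting along them and discarding one empty circle. Discarding an empty circle raises $e$ by $1$. Hence cancellation does not change $e(c)$.

A \emph{dissection} of a pairing $\pi$ is a division of the circles into non-empty intervals, called \emph{pieces}, such that $\pi$ maps every piece onto another one, reversing the order. Replacing two matched pieces by a new letter and its inverse removes as many pairs as vertices. Therefore $e(\pi)$ and $\gamma(\pi)$ depend only on how the pieces are arranged and matched. The following count is standard.

\begin{lem}\label{lem:pieces}
Let $\pi$ be a pairing of a reduced chain, and let $S$ be a set of corners meeting every circle. Divide the circles at all corners of those vertices that meet $S$ or have at least three corners. This gives a dissection with at most $6e(\pi)+2|S|$ pieces. Moreover, $e(\pi)\ge0$.
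\end{lem}
\begin{proof}
The chain is reduced, so every vertex has $d\ge2$ corners. We have $\sum(d-2)=2e(\pi)$, and $d\le3(d-2)$ for $d\ge3$. This gives both inequalities. If we do not divide before $i$, then $\pi\sigma^{-1}i=\sigma\pi i$, and we do not divide after $\pi i$ either. So $\pi$ maps pieces onto pieces, reversing the order. No piece is mapped to itself, as a non-empty reduced word differs from its inverse.
\end{proof}

\subsection{Periods and segments}
An integer $p\ge1$ is a \emph{period} of a word $u$ if any two letters of $u$ at distance $p$ are equal. We denote the least period by $\per(u)$. By the theorem of Fine and Wilf~\cite{fw}, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. We use this mostly in the form
\begin{equation}\label{eq:fw}
\text{if }\per(u)\le L\text{ and }u'\text{ is a subword of }u\text{ with }|u'|\ge2L,\text{ then }\per(u')=\per(u).
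\end{equation}

Let $c_0$ be a reduced chain. Write its circles one after another, as a string $w$ of length $n$, so that positions become integers. We consider reduced chains $c$ whose circles are written as products of \emph{fragments}. These are pairwise disjoint non-empty intervals of $w$, each lying in one circle of $c_0$. Let $f(c)$ be their number. The periods of an interval are those of the word written on it.

For $L\ge1$, divide each fragment from left to right into \emph{$L$-segments}, as follows. If at least $2L$ positions remain, and the next $2L$ of them have least period $p\le L$, then the next segment extends as far in the fragment as the period $p$ persists. Otherwise it consists of the next $L$ positions, or of all remaining ones if there are fewer.

Every $L$-segment has a period at most $L$, and all but the last one in each fragment have length at least $L$. We call their first positions \emph{$L$-starts}.

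\begin{lem}\label{lem:starts}
An interval $U$ of a fragment with $\per(U)\le L$ contains at most two $L$-starts.
\end{lem}
\begin{proof}
If there were three, then $U$ would contain $2L$ positions beginning with the first of them. By~\eqref{eq:fw}, the segment starting there would reach the end of $U$, a contradiction.
\end{proof}

\subsection{A short list of pairs}
Let $m\ge f(c)$, and put $K=300m$ and $M=606m$. A power of two $L$ is \emph{admissible} if $c$ has at most $K$ $L$-segments. Every power of two $L\ge n$ is admissible.

Fix an admissible $L$. A \emph{window} is an interval $\{sL+1,\dots,(s+3)L\}$, with $s$ an integer, that lies in a fragment. An interval of a fragment is \emph{marginal} if it lies within distance $4ML$ of the first or last position of some $L$-segment. Let $\Lambda_L$ consist of the pairs
\[\{\text{first position of }I,\ \text{last position of }J\},\]
where $I$ is a marginal window with $\per(I)>L/2$, and $J$ is a marginal interval carrying the inverse word.

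All marginal intervals lie in $2K$ intervals of length $8ML+1$, so there are $\OO(m^2)$ choices for $I$. Two occurrences of a word of least period greater than $L/2$ start more than $L/2$ apart, so each $I$ leaves $\OO(m^2)$ choices for $J$.

If $|c|>K$, we set $\Lambda(c,m)=\Lambda_L$ for the \emph{least} admissible $L$. If $|c|\le K$, we let $\Lambda(c,m)$ consist of all pairs of positions with inverse letters. In both cases
\[|\Lambda(c,m)|=\OO(m^4).\]

Call two pairings of $c$ \emph{similar} if they have dissections refining the fragments that differ only in the lengths of their pieces. That is, each fragment contains the same number of pieces in both, and the pieces are matched in the same way.

\begin{prop}\label{prop:list}
Let $c$ be reduced and non-empty. Every pairing $\pi$ of $c$ with $e(\pi)+f(c)\le m$ is similar to a pairing that contains a pair from $\Lambda(c,m)$.
\end{prop}
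\begin{proof}
We may assume $|c|>K$. Let $L$ be the least admissible power of two. Apply Lemma~\ref{lem:pieces} to the corners that precede fragments, obtaining at most $6m$ pieces. We claim that one of them contains an interval $U=\{sL+1,\dots,s'L\}$ with
\[|U|\ge20L\quad\text{and}\quad\per(U)>L/2.\]
If $L=1$, take a longest piece. If $L>1$, then $L/2$ is not admissible, so some piece contains at least $51$ $(L/2)$-starts. Trim fewer than $L$ positions from each of its ends to give it the required form. This loses at most four of these starts. The remaining ones are at least $L/2$ apart, which gives the bound on $|U|$. Lemma~\ref{lem:starts} gives the bound on $\per(U)$.

From now on, ``segment'' means $L$-segment.

\smallskip\emph{Case 1: $\per(U)>L$.} Consecutive windows in $U$ share $2L$ positions. If all of them had a period at most $L$, then by~\eqref{eq:fw} they would have the same least period, and this would be a period of $U$. So some window $I\subseteq U$ has $\per(I)>L$. Neither $I$ nor $J=\pi I$ can lie in a segment. Each therefore contains an $L$-start, and is marginal. Thus $\pi$ itself contains a pair from $\Lambda_L$.

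\smallskip\emph{Case 2: $p=\per(U)\le L$.} Refine the dissection by applying Lemma~\ref{lem:pieces} to the corners that precede segments. There are now at most $6m+2K=M$ pieces, each inside a segment. Call a piece \emph{long} if it has length at least $4L$ and least period $p$.

By Lemma~\ref{lem:starts}, each of $U$ and $\pi U$ contains at most two $L$-starts, so the refinement divides $U$ into at most five parts. Some piece therefore shares at least $4L$ positions with $U$, and is long by~\eqref{eq:fw}. Also by~\eqref{eq:fw}, a segment containing a long piece has least period $p$, and its pieces that are not long have length less than $4L$.

Consider all dissected pairings obtained from this one by changing the lengths of the pieces, while keeping each piece in its segment and keeping at least one piece long. They are all similar to $\pi$. Choose one with the fewest long pieces. Let $G$ be the multigraph whose nodes are the segments and whose edges are the matched pairs of long pieces. We show that $G$ is a forest.

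A non-isolated segment determines a cyclic word, read on any $p$ consecutive positions. This word is cyclically reduced and non-trivial, so it is not conjugate to its inverse. The two ends of an edge determine mutually inverse cyclic words. Hence every cycle in $G$ has even length.

Suppose there is a cycle. Going round it, alternately lengthen and shorten by $p$ both pieces of each edge. Keep all other lengths, and the order of the pieces. Every segment on the cycle has one piece lengthened and one shortened, so its pieces still fill it exactly. Their endpoints move by multiples of its period $p$, so the pieces of unchanged length carry the same words as before. If two modified pieces carried $u$ and $u^{-1}$, and $z$ is the prefix of $u$ of length $p$, then they now carry the reduced forms of $z^{\pm1}u$ and $u^{-1}z^{\mp1}$. We thus have a pairing again. Repeat until one of the shrinking pieces is shorter than $4L$; it still has length at least $3L$. The growing pieces remain long, and no new piece has become long. This contradicts our choice, so $G$ is a forest.

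Now walk in $G$ from a non-isolated node, always leaving a segment through its first or its last long piece, and never through the piece by which we arrived. This is possible at every node of degree at least $2$, so the walk ends at a leaf $Y$. Its last step matches the first or last long piece $P$ of a segment $X$ with the only long piece $P'$ of $Y$.

Say $P$ is the first long piece of $X$; the other case is symmetric. The pieces before $P$ in $X$, and those after $P'$ in $Y$, are all shorter than $4L$. So the first $4L$ positions of $P$ form a marginal interval, and so do their partners, the last $4L$ positions of $P'$. The former interval contains a window, whose least period is $p>L/2$ by~\eqref{eq:fw}. This window and its partner give a pair from $\Lambda_L$.
\end{proof}

The passage to a forest is the cycle-cancelling argument familiar from transportation problems; compare also the treatment of repetitive blocks in~\cite{bk}.

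\subsection{The search}
We look for a pairing of $c_0$ with $\gamma\le g$. Since $\gamma\le n$ always holds, we may assume $g\le n$. Put $k=g+\ell(c_0)$, regard each circle of $c_0$ as one fragment, and call $\operatorname{search}(c_0,\emptyset,4k)$.

\begin{algorithm}[H]
\If{$c$ has no circles}{\Return $\rho$ if $\gamma(\rho)\le g$, and \textsf{fail} otherwise\;}
\If{$d=0$}{\Return \textsf{fail}\;}
\For{$\{i,j\}\in\Lambda(c,11k)$}{
 cut $c$ along $\{i,j\}$, reduce cyclically and discard empty circles, obtaining $c'$\;
 let $\rho'$ consist of $\rho$, the pair $\{i,j\}$ and the pairs just cancelled\;
 \If{$\operatorname{search}(c',\rho',d-1)$ succeeds}{\Return its result\;}
}
\Return \textsf{fail}\;
\caption{$\operatorname{search}(c,\rho,d)$}\label{algo}
\end{algorithm}

A cut adds at most two fragments, and cancellation only trims fragments at their ends. Hence $f(c)\le9k$ throughout, and the lists are defined.

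\begin{prop}\label{prop:correct}
The search succeeds if and only if $c_0$ has a pairing with $\gamma\le g$.
\end{prop}
\begin{proof}
Whatever it returns is such a pairing. Conversely, suppose that one exists. We follow a branch along which $c$ always has a pairing $\pi$ with
\begin{equation}\label{eq:invariant}
\gamma(\rho\cup\pi)\le g\qquad\text{and}\qquad2e(\pi)+\ell(c)\le d,
\end{equation}
where $\rho\cup\pi$ is viewed as a pairing of $c_0$. This holds at the root, since $\gamma(\pi)\le g$ implies $e(\pi)\le2g+\ell(c_0)$.

Assume~\eqref{eq:invariant} with $c$ non-empty. Then $d\ge1$ by Lemma~\ref{lem:pieces}, and $e(\pi)+f(c)\le11k$. Passing to a similar pairing changes neither $e(\pi)$ nor $\gamma(\rho\cup\pi)$, because fragments are intervals of $c_0$. By Proposition~\ref{prop:list} we may thus assume that $\pi$ contains a listed pair. Cutting along it lowers $e(\pi)$ by $1$. By Lemma~\ref{lem:cancel}, we may then adapt $\pi$ to each successive cancellation without increasing $e(\pi)$ or $\gamma(\rho\cup\pi)$.

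If the pair lay on one circle, then the two new circles are non-trivial, so $\ell(c)$ grows by $1$ and $2e(\pi)+\ell(c)$ drops by at least $1$. If it lay on two circles, then $2e(\pi)+\ell(c)$ drops by at least $3$, or by at least $2$ if the merged circle cancels completely and is discarded. So~\eqref{eq:invariant} is preserved, and the branch ends in success.
\end{proof}

\subsection{Implementation}\label{ss:implementation}
We store only the endpoints of the fragments. The letters are accessed through two kinds of queries about subwords $u,u'$ of the string $ww^{-1}$, given by their endpoints:
\begin{itemize}
\item[(Q1)] find the length of the longest common prefix of $u$ and $u'$;
\item[(Q2)] if $|u'|<2|u|$, find the first occurrence of $u$ in $u'$, or report that there is none.
\end{itemize}
Both can be answered in constant time after deterministic preprocessing in time $\OO(n)$. This is classical for (Q1), and is the main result of Kociumaka, Radoszewski, Rytter and Wale\'n for (Q2); see~\cite[\S1]{krrw} for both.

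If $|u|\ge2L$ and $\per(u)\le L$, then by the Fine--Wilf theorem $\per(u)$ is the least positive offset at which the prefix of length $L$ recurs in $u$. One query (Q2) finds this candidate, and one query (Q1) tells how far it persists as a period. So each $L$-segment costs $\OO(1)$ operations, and we can test whether $L$ is admissible by computing at most $K+1$ segments. We test $\per(I)>L/2$ in the same way. The intervals $J$ for a given $I$ are found by searching $\OO(m^2)$ overlapping intervals of length at most $4L$, each containing at most three occurrences. Thus $\Lambda_L$ is computed in $k^{\OO(1)}$ operations for a given $L$, and $\Lambda(c,11k)$ in $k^{\OO(1)}\log n$ operations.

A cut creates at most two junctions between fragments at which cancellation is possible. One query (Q1) performs the maximal cancellation between the fragments at such a junction. Afterwards either the junction is reduced or a fragment has disappeared, and the number of unreduced junctions has not grown. Only $\OO(k)$ fragments are created along a branch, so there are $\OO(k)$ such steps on it. At the end of a branch that exhausts the chain, $\rho$ is therefore given by a dissection with $\OO(k)$ pieces, from which $\gamma(\rho)$ is computed in $k^{\OO(1)}$ operations.

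The search tree has depth at most $4k$ and degree $\OO(k^4)$. The search thus takes $A\log n$ operations, with $A=2^{\OO(k\log k)}$. As $A\log n\le A^2+(\log n)^2$, the total time, including preprocessing, is
\begin{equation}\label{eq:time}
\OO(n)+2^{\OO(k\log k)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume $w\ne1$. Reduce it cyclically, preprocess it once, and run the search with the bounds $1,2,\dots,g$ in turn. By Theorem~\ref{thm:culler}, Proposition~\ref{prop:correct} and~\eqref{eq:time}, in the stated time this either shows $\|w\|>g$, or gives $\|w\|$ and a pairing of that genus with $\OO(g)$ pieces. Restore the prefix and suffix removed by cyclic reduction, if any, as two more matched pieces. Then $w$ is obtained by substituting subwords into a word $W$ of length $\OO(g)$, in which every generator occurs once with each sign, and whose only pairing has genus $\|w\|$.

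We conclude as in~\cite{bfi}. A pairing of a single circle with positive genus has two interlaced pairs, for otherwise its pairs could be cancelled one after another. These pairs give a factorization $w_1a^{-1}w_2b^{-1}w_3aw_4bw_5$. Cutting along both leaves the single circle $w_1w_4w_3w_2w_5$, and lowers the genus by $1$ by Lemma~\ref{lem:cut}. Moreover,
\[w_1a^{-1}w_2b^{-1}w_3aw_4bw_5=w_1[w_4w_3a,\;w_4bw_2^{-1}w_3^{-1}w_4^{-1}]w_1^{-1}\cdot w_1w_4w_3w_2w_5.\]
Applying this $\|w\|$ times to $W$ expresses it as a product of $\|w\|$ commutators of words of length $\OO(g)$. Applying it once to $w$, at letters chosen in two interlaced pairs of pieces, gives~\eqref{eq:bfi}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:space}]
The word problem in $F$ is in \textsc{LogSpace}~\cite{lz}. So is free reduction: repeatedly advance to the longest prefix that represents the same element as the current prefix, and output the next letter. Cyclic reduction needs only two more pointers. We may thus assume that $w$ is cyclically reduced, of length $n$.

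Allow any admissible $L<2n$ at each node of the search. This only adds branches, and does not affect Proposition~\ref{prop:correct}. A branch is then described by at most $4k$ values of $\log_2L$ and as many list indices, that is, by $\OO(k\log k+k\log\log n)$ bits. By~\S\ref{ss:implementation}, following it takes $T=k^{\OO(1)}$ arithmetic operations, comparisons and queries. Each has boundedly many arguments of $\OO(\log n)$ bits, and is computable from $w$ in space $\OO(\log n)$. Outside the queries, these integers affect the flow of the computation only through comparisons.

Enumerate all branches, together with all strings of outcomes of the comparisons. Each choice turns the computation into a circuit of $T$ gates of bounded fan-in, and it remains to check that its comparisons have the prescribed outcomes. Unfolding the circuit below a gate gives a tree of height at most $T$. Cook and Mertz show that a tree of height $T$ and fan-in $\nu$, whose nodes compute arbitrary given functions on $\lambda$-bit values, can be evaluated in space $\OO(\nu\lambda+T\log(\nu\lambda))$; see~\cite{cm} and~\cite[Theorem~2.2]{williams}. We recompute the entries of the function tables whenever they are needed. The total space is $\OO(\log n)+k^{\OO(1)}\log\log n$, and the second term is at most $k^{\OO(1)}+(\log\log n)^2$.
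\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
Reduce the coefficients cyclically and discard the trivial ones. The first bound then follows from Theorem~\ref{thm:culler}, Proposition~\ref{prop:correct} and~\eqref{eq:time}. For words given by straight-line programs, free and cyclic reduction, extraction of subwords, equality testing and pattern matching all take polynomial time~\cite{lohrey,schleimer}. By binary search, so do (Q1) and (Q2). Since $\log n=\OO(s)$, the same search gives the second bound.
\end{proof}

\section{Coverings and Theorem~\ref{thm:hard}}
We encode systems of constraints in coverings of a fixed surface. This produces chains over large alphabets, so we first convert these to words in $F_2=\langle x,y\rangle$.

\subsection{From chains to words in two generators}
The second half of the next proof is a small cancellation argument, of the kind used for stable commutator length by Calegari and Walker~\cite{cw}.

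\begin{lem}\label{lem:word}
Given a chain $c$ over any alphabet that admits a pairing, one can compute in polynomial time a word $w\in F_2$ with $2\|w\|=e(c)+\ell(c)$.
\end{lem}
\begin{proof}
Let $c_i$ be the circles and $t_i$ be new letters, and put $w'=\prod_it_ic_it_i^{-1}$. Every pairing of $w'$ pairs $t_i$ with $t_i^{-1}$. Cutting along these pairs leaves $c$ and one empty circle. So $2\|w'\|-1=e(w')=\ell(c)+e(c)-1$.

It now suffices to give a homomorphism $\phi\colon\langle x_1,\dots,x_r\rangle\to F_2$ of polynomial size that preserves $e$ on all chains admitting a pairing. Put $R=28r$ and $\mu=4R+2$, and let
\[\phi(x_i)=u_i=\prod_{j=1}^{28}xy^{R+28(i-1)+j}.\]
Then $|u_i|\ge7\mu$. Every subword of length $\mu$ of some $u_i$ contains two letters $x$, so it occurs only once in the list $u_1,\dots,u_r$.

Clearly $e(\phi c)\le e(c)$. We prove the converse by induction on $|c|$, and may assume $c$ reduced and non-empty. Reducing $\phi c$ removes fewer than $\mu$ letters from each end of each block $u_i^{\pm1}$, so at least $5\mu|c|$ letters remain. Take a pairing of the result that minimizes $e$, and apply Lemma~\ref{lem:pieces} to the corners between blocks. Since $e(\phi c)\le|c|/2$, there are at most $5|c|$ pieces. One of them has length at least $\mu$. The pairing therefore matches a letter of a block $u_i$ with the corresponding letter of a block $u_i^{-1}$.

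Cutting there gives, up to cancellation, the chain $\phi c'$, where $c'$ is $c$ cut along the corresponding letters $x_i,x_i^{-1}$. The chain $c'$ still admits a pairing. By Lemma~\ref{lem:cut} and induction, $e(\phi c)\ge1+e(\phi c')=1+e(c')\ge e(c)$.
\end{proof}

\subsection{Tiling a surface of genus $2$}
A \emph{constraint system} consists of a bipartite multigraph with edge set $\Omega$, a finite set $D$, and a relation $R_\omega\subseteq D\times D$ for each $\omega\in\Omega$. It is \emph{satisfiable} if the nodes can be given values in $D$ so that, for every $\omega$, the values at its left and right ends form a pair in $R_\omega$.

\begin{prop}\label{prop:csp}
Consider a constraint system with $N$ edges, in which $|D|$ and the number of distinct relations are at most $N^{1/10}$. In time $2^{\OO(N^{3/4})}$ one can list words $w\in F_2$ of length $N^{\OO(1)}$, such that the system is satisfiable if and only if one of them has $\|w\|\le7N$.
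\end{prop}

The list arises from guessing how often each of a few local configurations occurs. This device is used for subgraph isomorphism in~\cite{cygan}.

\begin{proof}
We may assume that all relations are non-empty. Divide the square $[0,3]^2$ into six cells: the large cell $[0,2]^2$ and five unit squares. The unit segments on their boundaries are the edges. Insert four extra edges in the boundary of the large cell at $(0,0)$, turning the square into an octagon $Q$. Glue opposite sides of the original square by translations, and glue the extra edges in the pattern of a commutator. This gives a closed oriented surface $\Sigma$ of genus $2$, with $6$ cells, $16$ edges and $8$ vertices.

Let $\alpha$ be a permutation of $\Omega$ whose orbits are the sets of edges with a common left end, and define $\beta$ likewise for right ends. Choose an injection $\omega\mapsto(\omega_1,\omega_2)$ of $\Omega$ into $\{1,\dots,\lceil\sqrt N\rceil\}^2$. For $\omega\in\Omega$ and $(s,t)\in R_\omega$, define a colouring $\Gamma(\omega,s,t)$ of the edges of $Q$ as follows.
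\begin{itemize}
\item For $j=1,2$, the edge $\{0\}\times[j-1,j]$ has colour $\omega_j$, and the edges $\{2\}\times[j-1,j]$ and $\{3\}\times[j-1,j]$ have colour $(\alpha\omega)_j$. The vertical edges in the top row have colour $s$.
\item The horizontal edges are coloured by the same rule, with the coordinates exchanged and with $\beta,t$ in place of $\alpha,s$.
\item The colours of $\{2\}\times[1,2]$ and $[2,3]\times\{2\}$ record in addition the relation $R_\omega$. The four extra edges have one fixed colour.
\end{itemize}
A \emph{tile} is a cell together with the boundary colours that it receives from some $\Gamma(\omega,s,t)$. There are $N$ large tiles, one for each $\omega$, and $\OO(N^{7/10})$ small ones.

Any six tiles that fill $Q$ and agree along its interior edges form some $\Gamma(\omega,s,t)$. Indeed, the large tile determines $\omega$. The small tiles copy digits and values between opposite edges. The tile on $[2,3]\times[1,2]$ passes $R_\omega$ to the tile on $[2,3]^2$, which enforces $(s,t)\in R_\omega$.

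Orient the edges of $\Sigma$, and take the pairs (edge, colour) as free generators. The oriented boundary of a tile is then a cyclic word. Consider all chains $c$ made of the $N$ large tiles and, for each small cell, a multiset of $N$ tiles on that cell. There are $(N+1)^{\OO(N^{7/10})}$ such chains, each with $\ell(c)=6N$ and $|c|=32N$. Discard those with no pairing, by counting letters, and apply Lemma~\ref{lem:word} to the others. It remains to show that the system is satisfiable if and only if some $c$ has $e(c)\le8N$.

Gluing the tiles according to a pairing $\pi$ gives a branched covering of $\Sigma$ of degree $N$, whose vertices are those of $\pi$. So $v(\pi)\le8N$ and $e(\pi)\ge8N$, with equality exactly when the covering is unbranched.

An unbranched covering consists of $N$ copies of $Q$, glued along entire sides. Each copy contains one large tile, so the copies are coloured $\Gamma(\omega,s_\omega,t_\omega)$, with each $\omega$ occurring once. The digits force the right side of copy $\omega$ to be glued to the left side of copy $\alpha\omega$. Hence $s_{\alpha\omega}=s_\omega$, and likewise $t_{\beta\omega}=t_\omega$. These values satisfy the system.

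Conversely, a solution gives a coloured copy of $Q$ for each $\omega$. Glue their right and top sides according to $\alpha$ and $\beta$. The extra edges may be glued by any two further permutations. Branching can occur only over the corner of $Q$, where the monodromy is the product of a commutator determined by $\alpha,\beta$ and a commutator of the two further permutations. The inverse of a commutator is a commutator, so we can make this product trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
By Proposition~\ref{prop:csp}, the assumed algorithm decides the constraint systems considered there in time $2^{\OO(h(7N)+N^{3/4})}$.

(1) A CNF formula of length $s$ converts to one with $\OO(s)$ clauses of three literals. Take a left node for each clause, a right node for each variable, and an edge for each occurrence. The value of a clause is a non-zero triple of bits. The relation on its $j$th edge says that the $j$th bit is the truth value of its $j$th literal. Here $N=\OO(s)$, while $|D|$ and the number of relations are bounded. Satisfiability is thus decided in time $2^{\OO(s^{1-\varepsilon}+s^{3/4})}$.

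(2) We use blocks as in~\cite{hpv}, and let the machine idle once it has halted. Put $\lambda=\lceil\eta\log t\rceil$, for a small constant $\eta>0$ depending on the machine. Divide time into phases of $\lambda$ steps, and the tapes into blocks of $\lambda$ cells. Enumerate the $2^{\OO(t/\lambda)}$ possibilities for the blocks in which the heads begin the phases. During a phase, a head stays in its initial block and the two adjacent ones.

For each possibility, introduce one variable per phase. Its value records the state, the contents of these three blocks on every tape, and the positions of the heads within them, both before and after the phase. Impose the following constraints:
\begin{itemize}
\item each record describes a legal run of the machine, beginning in the prescribed blocks;
\item consecutive phases agree on the state and the head positions, the first phase begins as the machine does, and the last one ends in an accepting state;
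\item each recorded block begins a phase with the contents it had after the previous phase that recorded it, or with its initial contents if there is no such phase.
\end{itemize}
The machine accepts if and only if one of these systems is satisfiable. Each has $\Theta(t/\lambda)$ unary or binary constraints, with $2^{\OO(\lambda)}$ values and distinct relations. To make it bipartite, give each variable a left and a right copy joined by an equality edge, and put its unary constraints on parallel edges. For small $\eta$ and large $t$, Proposition~\ref{prop:csp} applies with $N=\Theta(t/\log t)$. The total time is $2^{\OO(t/(\log t)^{1-\delta})}$.\qed

\subsection{Open problems}
Theorems~\ref{thm:main} and~\ref{thm:hard} leave a gap in the exponent.

\begin{question}
Can $\|w\|\le g$ be decided in time $\OO(|w|)+2^{o(g\log g)}$?
\end{question}

Our proof does not cover non-orientable quadratic equations, such as the one defining products of squares: there the graph $G$ in Proposition~\ref{prop:list} may have odd cycles. Finally, the constants in that proposition are large, and we make no claim that Algorithm~\ref{algo} competes with the implementation in~\cite{bfi} on short words. It would be useful to know how short the list $\Lambda(c,m)$ can be made.

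\end{document}
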